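# A converse for the quantum Telatar formula: fading capacity of lossy and thermal Haar-random networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A multimode link scrambles its modes, absorbs part of the light, and adds thermal noise. Culf and Albert found the quantum capacity of a Haar-random network with neither absorption nor noise. We prove a converse that allows both. It holds for every isotropic family of attenuators in the limit of many modes and needs no degradability: write the coherent information of the thermal input as a double integral, and delete the negative part of the integrand. For a zero-temperature Haar network with intrinsic transmissivity $\eta_f$ and receiver fraction $r$, the capacity per mode is positive exactly when $\eta_f r>1/2$. It then equals the isotropic thermal rate at every photon number if the sender drives at most an explicit fraction $t_*$ of the inputs. For larger fractions we find its high-energy limit in closed form. At low temperature and for fractions below $t_*$, the remaining gap is at most linear in the thermal occupation. Without absorption we also obtain the exact capacity, at every temperature and every finite size, whenever the sender drives at least twice as many modes as the receiver misses.

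**Index Terms.** Bosonic channels, fading channels, Gaussian optimality, MIMO systems, quantum capacity, quantum Fisher information.

## I. Introduction

Optical fibers and microwave waveguides attenuate every mode they carry. For classical messages this is a minor complication, since uniform attenuation only rescales the signal-to-noise ratio in Telatar's capacity formula [2]. For quantum messages the lost light reaches the environment, which acts as an eavesdropper. The capacity then depends on a comparison between two fading channels.

Culf and Albert [1] made this comparison for a Haar-random passive network known to the receiver. Their converse covers zero temperature and no intrinsic loss. There, a receiver holding most of the outputs can imitate the environment by discarding modes, and the isotropic thermal input is optimal. With intrinsic loss or thermal noise they proved that the thermal rate is achievable, and left its optimality open.

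Their imitation argument fails under loss. No transmissivity of the receiver exceeds the intrinsic value $\eta_f$, whereas the environment can collect almost all the light in some directions.

Our key result is a converse that does not imitate the environment. In a large network, a randomly oriented mode of any code behaves as a Gaussian mode once we condition on side information. This reduces the regularized optimization to a scalar problem, which we solve. Table I lists the consequences.

**Table I.** Comparison with Ref. [1]. The symbols are defined in Section II.

| Setting | Ref. [1] | This paper |
|---|---|---|
| $\eta_f<1$, $n_e=0$: threshold | zero if $\eta_f\le\frac12$ or $R\le N/2$ | zero per mode if and only if $\eta_fr\le\frac12$ |
| $\eta_f<1$, $n_e=0$: value | lower bound | exact per mode for $t\le t_*$, and for all $t$ as $p\to\infty$ |
| $\eta_f<1$, $n_e>0$ | lower bound | within $O(n_e)$ per mode for $t<t_*$ |
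| $\eta_f=1$, $n_e>0$ | between the thermal rate and the $n_e=0$ capacity | exact at finite $N$ if $T\ge2(N-R)$ |

Section II states the results, Section III works out examples, Section IV discusses earlier work, and Section V concludes. Appendix A treats one mode with side information. Appendix B states the capacity theorems, and Appendix C evaluates them for Wachter's law. Appendices D and E prove the two converses.

## II. Results

A sender drives $T$ of the $N$ inputs of a passive network $U$, and a receiver collects $R$ outputs. Every mode has intrinsic transmissivity $\eta_f$, and every environment mode is thermal with occupation $n_e$. The link is the thermal attenuator with matrix $K=\sqrt{\eta_f}K_U$, where $K_U$ is the $R\times T$ corner of $U$. A fresh Haar-random $U$ is drawn for each use and revealed only to the receiver. We write $Q_P$ for the unassisted quantum capacity at mean photon number $P$ per use [1, Definition 5]. Logarithms are natural.

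The converse uses two properties of $K$. Its law is invariant under unitaries on the input, and the empirical law of the eigenvalues of $K^\dagger K$ converges to a probability measure $\mu$. For $0<s<1$ and $w>0$, set

$$
\chi_s=1+\frac{n_e}{s},\qquad f_s(w,\eta)=\ln\frac{\eta w+(1-\eta)\chi_s}{\eta+(1-\eta)\chi_{1-s}w},\qquad F_s(w)=\int f_s(w,\eta)\,d\mu(\eta). \tag{1}
$$

The limiting coherent information per input mode of the thermal input with $n$ photons per mode is (Lemma 1)

$$
I_\mu(n)=\int_0^1ds\int_1^{1+n/s}F_s'(w)\,dw. \tag{2}
$$

Keeping only the positive part of the integrand defines

$$
I_\mu^+(n)=\int_0^1ds\int_1^{1+n/s}[F_s'(w)]_+\,dw. \tag{3}
$$

Let a hat denote the least nondecreasing concave majorant, which accounts for time sharing. Our main result (Theorem 6) is that, as $T\to\infty$ with $P/T\to n$,

$$
\widehat{I_\mu}(n)\ \le\ \liminf\frac{Q_P}{T}\ \le\ \limsup\frac{Q_P}{T}\ \le\ \widehat{I_\mu^+}(n). \tag{4}
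$$

The lower bound is the rate of Ref. [1] with time sharing. The upper bound is new.

For the Haar network let $T/N\to t$, $R/N\to r$, and $P/N\to p$. Then $\mu$ is the image of $\nu_{t,r}/t$ under $x\mapsto\eta_fx$, where $\nu_{t,r}$ is Wachter's law [3], [4], normalized to mass $t$. The achievable rate of Ref. [1] is $\bar I_{t,r}(p,n_e;\eta_f)=tI_\mu(p/t)$.

### A. Zero-temperature case

At $n_e=0$ the function $F_s$ does not depend on $s$. With

$$
\Lambda(z)=F_s(1+z)=\int\ln\frac{1+z\eta}{1+z(1-\eta)}\,d\mu(\eta),
$$

exchanging the integrals gives

$$
I_\mu(n)=\int_0^\infty\min\{1,n/z\}\,\Lambda'(z)\,dz,\qquad I^+_\mu(n)=\int_0^\infty\min\{1,n/z\}\,[\Lambda'(z)]_+\,dz. \tag{5}
$$

Thus $I_\mu^+$ is already concave and nondecreasing, and $I_\mu''(n)=-\Lambda'(n)/n$. By (4), *the isotropic thermal input is asymptotically optimal at all photon numbers if and only if its rate is concave in the photon number.*

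For the Haar network we determine the sign of $\Lambda'$ completely. Let $\kappa=\eta_fr$ be the mean transmissivity and

$$
h(x)=(2\kappa-1)\big[\kappa-(2\eta_f-1)x\big]-(1-\eta_f)(2\eta_f-1)x^2. \tag{6}
$$

For $\kappa>\frac12$ this polynomial has a unique positive root $t_*$, and $t_*\le r$. For every $p>0$ (Theorem 9),

$$
\lim_{N\to\infty}\frac{Q_P}{N}=\begin{cases}0,&\kappa\le\frac12,\\[2pt] \bar I_{t,r}(p,0;\eta_f),&\kappa>\frac12\text{ and }\min\{t,r\}\le t_*.\end{cases} \tag{7}
$$

At $\eta_f=1$ one has $t_*=r$, so (7) contains the large-$N$ capacity formula of Ref. [1].

In the remaining case, $t_*<\min\{t,r\}$, the capacity per mode is still positive for every $p$. If $N\to\infty$ first and then $p\to\infty$, its lower and upper limits both tend to

$$
Q_*=r\ln\frac{r+t_*+\beta}{r-t_*}-\ln\frac{1+t_*+\beta}{1-t_*},\qquad\beta=\frac{2\kappa-1}{1-\eta_f}. \tag{8}
$$

This value is approached by driving $t_*N$ inputs and leaving the others in the vacuum. Driving all $tN$ inputs equally is strictly worse at high energy.

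### B. Nonzero temperature

For $n_e>0$ the two sides of (4) generally differ. If $\eta_f<1$, $\kappa>\frac12$, and $t<t_*$, they differ by $O(n_e)$ uniformly in the photon number (Corollary 10). At high energy the noise lowers the thermal rate by about $n_e\ln(1/n_e)$ per input mode, so this identifies the leading effect of temperature on the capacity.

Without intrinsic loss, a separate and shorter argument gives an exact result at finite size (Theorem 7):

$$
Q_P=\bar I_N(P,n_e)\qquad\text{for all }n_e\ge0,\text{ if }\eta_f=1\text{ and }T\ge2(N-R). \tag{9}
$$

Here $\bar I_N(P,n_e)$ is the Haar-averaged coherent information of the isotropic thermal input.

## III. Examples

The numbers in this section come from closed formulas or are quoted from Ref. [1].

Ref. [1] considers a microwave model with $\eta_f=0.777$ and a fiber model with $\eta_f\approx0.794$, both at $t=\frac12$. At $r=\frac34$, Eq. (6) gives $h(\frac12)=(\eta_f^2+2\eta_f-2)/8$. Hence $t\le t_*$ exactly when $\eta_f\ge\sqrt3-1\approx0.732$, and both models qualify. In particular, the fiber rate of $0.20025$ qubits per mode reported there for $p=1$ is the limiting zero-temperature capacity. The zero-temperature thresholds of the two models are $r=1/(2\eta_f)\approx0.644$ and $0.629$, at every photon number. Without loss, the geometry $T=N/2$, $R=3N/4$ is covered by (9).

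For $\eta_f=\frac45$ and $r=\frac34$, Eq. (6) becomes $h(x)=\frac3{25}(1-x-x^2)$. Then $t_*=(\sqrt5-1)/2$ and $Q_*=\frac12\ln\frac{1+\sqrt5}2$, about $0.347$ qubits per mode. A sender with $t=1$ approaches this value at high energy, although the isotropic rate tends to $-\infty$.

A fixed attenuator is the case $\mu=\delta_\eta$, because the receiver can undo a Haar unitary acting on $T$ identical copies. Letting $n\to\infty$ in (3) and using (12) below bounds its capacity, at every photon budget, by

$$
\frac12\int_0^1\left[\ln\frac{\eta^2s(1-s)}{(1-\eta)^2(n_e+s)(n_e+1-s)}\right]_+ds. \tag{10}
$$

The channel that adds $\lambda<\frac12$ photons of classical Gaussian noise is an attenuator with $(1-\eta)/\eta=\lambda/(n_e+1)$ followed by an amplifier [10]. Letting $n_e\to\infty$ in (10) bounds its capacity by

$$
\frac1M\left[g\Big(\frac{M-1}2\Big)-\ln(e\lambda M)\right],\qquad M=(1-4\lambda^2)^{-1/2}, \tag{11}
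$$

where $g$ is the entropy of a thermal mode. The bracket is the upper bound of Lin [10], so (11) improves that bound by the factor $1/M$.

## IV. Relation to previous work

The model, the coding theorem, and the achievable rate with intrinsic loss are due to Culf and Albert [1]. Time sharing of thermal inputs goes back to Ref. [12]. Two-way capacities of multimode and fading pure-loss channels were determined in Ref. [13], and Ref. [14] treats fading that the receiver does not observe. The classical counterpart of our problem is the fading wiretap channel with statistical channel knowledge, for which Ref. [15] derives capacities from stochastic orders that make the channel degraded.

For a fixed thermal attenuator, Refs. [7]–[9] recently found the exact capacity in low-noise regions, where they are stronger than (10). Zhuang [9] also proved that the thermal rate of a fixed attenuator with $\eta>\frac12$ is within $O(n_e)$ of its capacity. Corollary 10 is a fading counterpart in which a positive fraction of the transmissivities may lie below $\frac12$. The general upper bounds of Refs. [9]–[11] use degradable extensions, which (4) does not need. The proof of (9) combines a new degrading map with the relative-entropy argument of Ref. [6], in the averaged form used in Ref. [1].

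Several ideas behind (4) are borrowed. The telescoping sum with two side systems is related to the symmetric-side-channel bound [16]. Conditioning on a random number of coordinates to remove correlations is the pinning method [17]. Geng and Nair [18] derive Gaussian optimality from conditional independence under rotations, and Ref. [19] proves classical conditional central limit theorems for random projections. Our Fisher informations are of the monotone type classified by Petz [21], and we use the entropy method of Refs. [22], [23]. Integral representations of Gaussian entropies in terms of classical ones appear in Ref. [24].

The closest structural result is the conditional quantum Kac–Bernstein theorem of Hosseini, Zhao, and Hayashi [20], which also uses modular commutation relations. It concerns two independent inputs with quantum memories and exact conditional independence. Our modes share one memory of unbounded size and are conditionally independent only in a limit. We therefore prove the version we need (Lemma 12), together with an uncertainty relation between two such memories (Lemma 14).

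## V. Conclusion

At zero temperature, a lossy Haar-random network carries a number of qubits proportional to its size exactly when its mean transmissivity exceeds one half. The quantum Telatar formula gives the capacity per mode up to the sender fraction $t_*$, and additional inputs bring no gain at high energy.

Three questions remain open. The proof of (4) uses compactness and gives no rate of convergence in $N$. For $t_*<\min\{t,r\}$ we have only bounds at finite $p$. At nonzero temperature, the exact capacity outside the regime (9) is unknown in general.

## Appendix A. The one-mode attenuator with side information

*Conventions.* We use

$$
g(x)=(x+1)\ln(x+1)-x\ln x=1+\int_0^1\ln(x+s)\,ds.
$$

Let $\mathcal F$ be the Fock space of a mode $a$, and let $D(\zeta)=e^{\zeta a^\dagger-\bar\zeta a}$. *Adding noise* $\lambda$ means applying $D(\zeta)$ for a centered circular Gaussian $\zeta$ with $\mathbb E|\zeta|^2=\lambda$. A state obtained in this way *has noise* $\lambda$.

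The attenuator $\Phi_\eta$ mixes $a$ with the half $c$ of a two-mode squeezed vacuum $cc'$ with $n_e$ photons per mode. Its output $B$ is the mode $\sqrt\eta\,a+\sqrt{1-\eta}\,c$. Its complement $\Phi^c_\eta$ outputs $E=E_1c'$, where $E_1$ is the mode $\sqrt{1-\eta}\,a-\sqrt\eta\,c$.

From (1),

$$
f_{1-s}(1/w,\eta)=-f_s(w,\eta),\qquad
\partial_wf_s=\frac{\eta^2-(1-\eta)^2\chi_s\chi_{1-s}}{[\eta w+(1-\eta)\chi_s][\eta+(1-\eta)\chi_{1-s}w]}. \tag{12}
$$

Also $|w\,\partial_wf_s|\le1$ and $|f_s|\le|\ln w|+\ln(\chi_s\chi_{1-s})$. In particular $|I_\mu|\le g$ and $I_\mu^+\le g$.

**Lemma 1 (Integral form).** *The coherent information of $\Phi_\eta$ on the thermal state $\tau(n)$ is $I_{n,n_e}(\eta)=\int_0^1f_s(1+n/s,\eta)\,ds$. Consequently $\int I_{n,n_e}\,d\mu$ equals (2).*

*Proof.* By Ref. [5] (see [1, Lemma 1]), $I_{n,n_e}(\eta)=g(\eta n+(1-\eta)n_e)-g(u_+)-g(u_-)$. Here $u_\pm\ge0$ satisfy $u_+-u_-=(1-\eta)(n-n_e)$ and $u_+(1+u_-)=(1-\eta)n(1+n_e)$. These relations give

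$$
f_s(1+n/s,\eta)=\ln\frac{(s+\eta n+(1-\eta)n_e)(1-s)}{(s+u_+)(1-s+u_-)}.
$$

Integrating over $s$ proves the first claim. The second follows because $\int_0^1f_s(1,\eta)\,ds=0$ by (12). ∎

**Lemma 2 (Continuity).** *Let the input have mean photon number $\bar n$, and let $W$ be any system of finite entropy. For every $\epsilon>0$ there is $\delta>0$, depending only on $\epsilon$ and $n_e$, with the following property. Changing $\eta$ by at most $\delta$, or adding noise at most $\delta$ to the input, changes $H(B|W)$ and $H(E|W)$ by at most $\epsilon(1+\bar n)$.*

*Proof.* Since $|H(X|W)|\le H(X)$, both entropies are $O(\ln(2+\bar n))$. This settles large $\bar n$. For bounded $\bar n$, the generators of the beam splitter and of the displacements have bounded second moments, so the output moves by a uniformly small trace distance. Conditional entropy is uniformly continuous under an energy bound on the first system, with a modulus independent of the second system [25]. ∎

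*Fisher information.* Let $\mathsf W$ be a von Neumann algebra, and let $\varphi$ be a normal state on $B(\mathcal F)\bar\otimes\mathsf W$ with finite mean photon number $\bar n$. For $0<s<1$ define

$$
\langle x,y\rangle_s=(1-s)\varphi(x^*y)+s\varphi(yx^*),
$$

and write $L_s^2(\cdot)$ for the completion of a subalgebra in this inner product. The operator $a$ belongs to the full completion, with $\|a\|_s^2=\bar n+s$. The functional $\ell_a(x)=\varphi(xa^\dagger)-\varphi(a^\dagger x)$ is bounded, so $\ell_a=\langle\xi,\cdot\rangle_s$ for a unique vector $\xi$, the *score*. We set

$$
J_s(a|\mathsf W)=\|\xi\|_s^2=\sup_x\big[2\,\mathrm{Re}\,\ell_a(x)-\|x\|_s^2\big]. \tag{13}
$$

If $\varphi$ is faithful, with cyclic vector $\Omega$ and modular operator $\Delta$, the completion is the form domain of $1-s+s\Delta$, and

$$
\xi=(\Delta-1)(1-s+s\Delta)^{-1}a\Omega. \tag{14}
$$

**Lemma 3 (Noisy states).** *Let $\varphi$ have noise $\lambda>0$.*

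(a) *We have $1/(\bar n+s)\le J_s\le1/\lambda$. Adding noise does not increase $J_s$, and $\ln J_s$ is locally Lipschitz in $s$, uniformly in $\varphi$.*

(b) *For every $\epsilon>0$ there is an operator $y$ with $\|\xi-y\|_s\le\epsilon$ and $\|y\|\le C$, where $C$ depends only on $s,\lambda,\epsilon$.*

(c) *Suppose that $\varphi$ is given by a density operator $\rho$ of finite entropy, and let $\rho_u$ be $\rho$ with noise $u$ added. Then $H(\rho_u)-H(\rho)=\int_0^udu'\int_0^1J_s(\rho_{u'})\,ds$.*

*Proof.* (a) Testing (13) on multiples of $a$ gives the lower bound. Write $\varphi=\mathbb E\varphi_\zeta$ as an average of displaced states. Gaussian integration by parts gives

$$
\ell_a(x)=\lambda^{-1}\mathbb E[\bar\zeta\,\varphi_\zeta(x)]. \tag{15}
$$

Both $\varphi_\zeta(x^*x)$ and $\varphi_\zeta(xx^*)$ dominate $|\varphi_\zeta(x)|^2$. Hence, for any function $b$,

$$
|\mathbb E[b(\zeta)\varphi_\zeta(x)]|\le(\mathbb E|b|^2)^{1/2}\|x\|_s, \tag{16}
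$$

and $J_s\le1/\lambda$. The adjoint of the noise channel preserves $\ell_a$ and contracts the norm, which gives monotonicity. The last claim follows by comparing the norms for different $s$.

(b) Restrict to the support of $\varphi$. By (16), truncating (15) to $|\zeta|\le C_0$ changes the functional by at most $\epsilon$ in norm, for some $C_0=C_0(\lambda,\epsilon)$. The truncation is a combination of four positive functionals dominated by $(C_0/\lambda)\varphi$. It therefore equals $\langle x'\Omega,\,\cdot\,\Omega\rangle$ for some $x'$ in the commutant with $\|x'\|\le4C_0/\lambda$. Its representing vector in $L_s^2$ is $(1-s+s\Delta)^{-1}x'\Omega$. By Tomita's lemma [27, Lemma 2.5.12], this vector is $y\Omega$ for some $y$ in the algebra with $\|y\|\le\|x'\|/(2\sqrt{s(1-s)})$.

(c) In an eigenbasis of the state, with eigenvalues $p_j$,

$$
J_s=\sum_{j,k}|a_{jk}|^2\frac{(p_j-p_k)^2}{sp_j+(1-s)p_k},\qquad\int_0^1J_s\,ds=\sum_{j,k}|a_{jk}|^2(p_j-p_k)\ln\frac{p_j}{p_k}.
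$$

The path $\rho_u$ is smooth in trace norm, with $\langle j|\dot\rho_u|j\rangle=\sum_k(|a_{jk}|^2+|a_{kj}|^2)(p_k-p_j)$. For $\phi_\epsilon(x)=-\int_0^x\ln(x'+\epsilon)\,dx'$ it follows that

$$
\frac d{du}\mathrm{Tr}\,\phi_\epsilon(\rho_u)=\sum_{j,k}|a_{jk}|^2(p_j-p_k)\ln\frac{p_j+\epsilon}{p_k+\epsilon}.
$$

The rearrangement is justified by $\sum|a_{jk}|^2(p_j+p_k)<\infty$. Integrate in $u$ and let $\epsilon\downarrow0$. Both sides converge monotonically, and $\mathrm{Tr}\,\phi_\epsilon\to H+1$. ∎

Recall that $z$ lies in the *centralizer* of $\varphi$ if $\varphi(zx)=\varphi(xz)$ for all $x$. We treat operators affiliated with an abelian algebra as random variables.

**Lemma 4 (Linear scores).** *Let $\varphi$ be faithful, and let $\mathcal Z\subset\mathsf W$ be an abelian von Neumann subalgebra of its centralizer. Suppose that $\xi$ lies in the closure of $\mathcal Za+L_s^2(\mathsf W)$. Let $e$ be the component of $a$ orthogonal to $L_s^2(\mathsf W)$. Define $v,\bar N\in L^1(\mathcal Z)$ by $\varphi(zv)=\langle e,ze\rangle_s$ and $\varphi(z\bar N)=\varphi(za^\dagger a)$. Then $0<v\le\bar N+s$ and $\xi=v^{-1}e$. For $0<\eta<1$, with noise $\lambda\ge0$ added to the output mode,*

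$$
J_s(B|\mathsf W)=\varphi\Big(\frac1{\eta v+(1-\eta)s\chi_s+\lambda}\Big),\qquad
J_s(E_1|\mathsf Wc')=\varphi\Big(\frac1{(1-\eta)v+\eta s/\chi_{1-s}+\lambda}\Big). \tag{17}
$$

*Proof.* Left multiplication by $\mathcal Z$ is a $*$-representation on $L_s^2$, because $\mathcal Z$ lies in the centralizer. It preserves $L_s^2(\mathsf W)$ and so commutes with the projection onto that subspace. Thus $\|ze\|_s\le\|za\|_s$, which gives $v\le\bar N+s$.

Since $\ell_a$ vanishes on $\mathsf W$, the score lies in the closure of $\mathcal Ze$. So $\xi=be$ for a random variable $b$. For $z\in\mathcal Z$,

$$
\varphi(\bar bzv)=\langle\xi,ze\rangle_s=\ell_a(za)=\varphi(z).
$$

Therefore $bv=1$.

The environment mode satisfies an identity $\langle e_0,x\rangle_s=v_0\,\ell_c(x)$ in two forms. For operators $x$ on $c$ alone, it holds with $e_0=c$ and $v_0=s\chi_s$, because $(n_e+1)\langle c^\dagger x\rangle=n_e\langle xc^\dagger\rangle$ in the thermal state. For operators on $cc'$, it holds with

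$$
e_0=c-\frac{\sqrt{n_e(n_e+1)}}{n_e+1-s}\,c'^\dagger,\qquad v_0=\frac{s}{\chi_{1-s}}.
$$

Indeed, on the squeezed vacuum $\Psi$ one has $(1-s)e_0\Psi=-v_0c\Psi$ and $se_0^\dagger\Psi=v_0c^\dagger\Psi$. By (15), adding noise $\lambda'$ to $c$ replaces $v_0$ by $v_0+\lambda'$.

For $B$, take the first form with $\lambda'=\lambda/(1-\eta)$, and work in the product of $\varphi$ and the environment state. On the algebra generated by $B$ and $\mathsf W$ we have $\ell_a=\sqrt\eta\,\ell_B$ and $\ell_c=\sqrt{1-\eta}\,\ell_B$. Put

$$
d=\eta v+(1-\eta)(v_0+\lambda'),\qquad y=d^{-1}\big(\sqrt\eta\,e+\sqrt{1-\eta}\,e_0\big).
$$

The bracket is the output mode operator minus side information, so $y$ belongs to $L_s^2$ of the output algebra. For $x$ in that algebra,

$$
\langle y,x\rangle_s=\eta\,\ell_B(vd^{-1}x)+(1-\eta)(v_0+\lambda')\,\ell_B(d^{-1}x)=\ell_B(x).
$$

Hence $y$ is the output score, and $J_s=\ell_B(y)=\varphi(d^{-1})$. For $E_1$, repeat the computation with the second form and the coefficients $\sqrt{1-\eta}$ and $-\sqrt\eta$. ∎

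## Appendix B. Isotropic families and their fading capacity

**Definition 5 (Isotropic family).** An isotropic family with law $\mu$ is a sequence of random contractions $K$ with $T\to\infty$ columns and two properties. First, $KV$ has the same law as $K$ for every $V\in U(T)$. Second, the empirical measure of the eigenvalues $\eta_1,\dots,\eta_T$ of $K^\dagger K$ converges weakly, in probability, to a fixed measure $\mu$.

We use three facts from Ref. [1].

- **(F1)** If $K^\dagger K=V^\dagger\mathrm{diag}(\eta_i)V$, coherent information is unchanged when the channel is replaced by the passive unitary $V$ followed by $\bigotimes_i\Phi_{\eta_i}$ [1, Lemma 4]. By isotropy, $V$ can be taken Haar distributed and independent of the list $(\eta_i)$, however that list is ordered.
- **(F2)** $Q_P\ge\mathbb E\sum_iI_{P/T,n_e}(\eta_i)$ [1, Theorem 7(i)]. The proof partitions a compact set on which the channel depends continuously, so it covers any law of $K$.
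- **(F3)** $Q_P\le\sup\frac1m\mathbb E\,I_c(\rho^x)$, where $I_c$ is the coherent information through $m$ realizations. The supremum is over $m$ and over countable ensembles of inputs $\rho^x$ with average photon number at most $mP$. The expectation includes $x$. This is the conclusion of the first four steps in the proof of [1, Theorem 7(ii)], which assume nothing about loss or temperature.

**Theorem 6 (Fading capacity of an isotropic family).** *For every isotropic family, every $n_e\ge0$, and $P/T\to n\in(0,\infty)$, the bounds (4) hold.*

The lower bound follows from (F2), Lemma 1, and time sharing among finitely many photon numbers. Appendix D proves the upper bound.

**Theorem 7 (Finite networks at every temperature).** *For the Haar network with $\eta_f=1$ and $T\ge2(N-R)$, we have $Q_P=\bar I_N(P,n_e)=\mathbb E\sum_iI_{P/T,n_e}(\eta_i)$ for all $P>0$ and $n_e\ge0$.*

Appendix E contains the proof.

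## Appendix C. The large-$N$ limit of the Haar network

Let $t,r,\eta_f\in(0,1]$. Up to an atom at zero, $\nu_{t,r}$ is the free multiplicative convolution of Bernoulli laws with means $t$ and $r$ [4]. For $\zeta>-1$ put

$$
\psi(\zeta)=\int\frac{\zeta x}{1+\zeta x}\,d\nu_{t,r},\qquad\mathcal L(\zeta)=\int\ln(1+\zeta x)\,d\nu_{t,r}.
$$

The Bernoulli $S$-transforms $(1+u)/(t+u)$ and $(1+u)/(r+u)$ multiply under this convolution [30]. This gives the first identity below, and integrating $d\mathcal L=\psi\,d\zeta/\zeta$ gives the second:

$$
\psi(1-\psi)=\zeta(t-\psi)(r-\psi),\qquad\mathcal L=\ln(1-\psi)-t\ln\Big(1-\frac\psi t\Big)-r\ln\Big(1-\frac\psi r\Big). \tag{18}
$$

For $z>0$ set $\zeta_1=\eta_fz$, $\zeta_2=-\eta_fz/(1+z)$, $\psi_j=\psi(\zeta_j)$, and

$$
y=z(t-\psi_1)=\frac{\psi_1(1-\psi_1)}{\eta_f(r-\psi_1)},\qquad x_0=\psi_1-y.
$$

As $z$ runs over $(0,\infty)$, $\psi_1$ increases from $0$ to $\min\{t,r\}$. We have $t\Lambda=\mathcal L(\zeta_1)-\mathcal L(\zeta_2)-t\ln(1+z)$ and $t-x_0=(1+z)(t-\psi_1)$. Therefore

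$$
t\Lambda(z)=\ln\frac{1-\psi_1}{1-\psi_2}+r\ln\frac{r-\psi_2}{r-\psi_1}+t\ln\frac{t-\psi_2}{t-x_0},\qquad tz(1+z)\Lambda'(z)=x_0-\psi_2. \tag{19}
$$

**Lemma 8 (Sign of the integrand).** *$\Lambda'(z)$ has the same sign as $h(\psi_1)$.*

*Proof.* The quadratic $q(x)=x(1-x)-\zeta_2(t-x)(r-x)$ is strictly concave and is positive on $[0,\psi_1]$. By (18), its negative root is $\psi_2$. Since $x_0<\psi_1$, the numbers $x_0-\psi_2$ and $q(x_0)$ have the same sign. Using $-\zeta_2(t-x_0)=\eta_fy$ and $\psi_1(1-\psi_1)=\eta_fy(r-\psi_1)$, we find

$$
q(x_0)=y\big[2\kappa-1+(1-\eta_f)(2\psi_1-y)\big]=\frac{y\,h(\psi_1)}{\eta_f(r-\psi_1)}. \tag{20}
$$

The claim follows from (19). ∎

For $\kappa>\frac12$, the polynomial $h$ decreases strictly on $[0,\infty)$, with $h(0)>0$ and $h(r)=-r(1-r)(1-\eta_f)$. Thus $0<t_*\le r$, with equality exactly when $r=1$ or $\eta_f=1$.

**Theorem 9 (Zero temperature).** *Let $n_e=0$ and $p>0$. Then (7) holds, and its second value is positive. If $\kappa>\frac12$ and $t_*<\min\{t,r\}$, then*

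$$
0<\bar I_{t_*,r}(p,0;\eta_f)\le\liminf\frac{Q_P}N\le\limsup\frac{Q_P}N\le Q_*,
$$

*and the lower bound tends to $Q_*$ as $p\to\infty$.*

*Proof.* Let $\kappa\le\frac12$. If $\eta_f\le\frac12$, then $\Lambda'\le0$ by (12). Otherwise both terms of (6) are nonpositive on $[0,r]$, and $\Lambda'\le0$ by Lemma 8. Hence $I_\mu^+=0$.

If $\kappa>\frac12$ and $\min\{t,r\}\le t_*$, then $\Lambda'>0$. By (5), $I_\mu=I_\mu^+$ is positive, concave, and nondecreasing. In both cases Theorem 6 gives (7).

In the last case, $\Lambda'$ changes sign once, from positive to negative, at the point $z_*$ where $\psi_1=t_*$. Hence $tI_\mu^+\le t\Lambda(z_*)$. At $z_*$, Eq. (20) gives $y=2t_*+\beta$ and $\psi_2=x_0=-(t_*+\beta)$. Then (19) gives $t\Lambda(z_*)=Q_*$.

For the lower bound, the sender puts the vacuum in all but $\lfloor t_*N\rfloor$ inputs. This produces the model with $t=t_*$, in which $\psi_1\to t_*$ as $z\to\infty$. Equation (20) again shows that $x_0$ and $\psi_2$ tend to $-(t_*+\beta)$, so $t_*\Lambda(z)\to Q_*$. Monotone convergence in (5) completes the proof. ∎

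In this last case, the isotropic rate tends to $t\Lambda(\infty)<Q_*$ at high energy, as stated in Section II.

**Corollary 10 (Low temperature).** *Fix $\eta_f<1$, $\kappa>\frac12$, and $t<t_*$. As $n_e\to0$, the two sides of (4) differ by $O(n_e)$, uniformly in $n$.*

*Proof.* Since $t<r$ and $\eta_f<1$, the support of $\mu$ is a compact subset of $(0,1)$. By (12), $w^2F_s'(w)$ is then a continuous function of $(w,\chi_s,\chi_{1-s})\in[1,\infty]\times[1,\infty)^2$.

At $\chi_s=\chi_{1-s}=1$ this function is strictly positive. For $w=1$ it equals $2\kappa-1$, for $1<w<\infty$ we use Lemma 8, and for $w=\infty$ we use (19), (20), and $h(t)>0$. By compactness there is $C$ such that $F_s'>0$ on $[1,\infty)$ whenever $\min\{s,1-s\}\ge Cn_e$.

For the other $s$, note that $f_s(\cdot,\eta)$ is monotone with total variation at most $2|\ln\frac{\eta}{1-\eta}|+\ln(\chi_s\chi_{1-s})$. The integral of this bound over those $s$ is $O(n_e)$. So $I_\mu^+\le I_\mu+O(n_e)$, and the same holds for the majorants. ∎

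## Appendix D. The converse

This appendix proves the upper bound in Theorem 6. Lemma 11 reduces a code to a few modes with two side systems. Lemma 12 shows that their limiting scores are linear, and Lemma 13 computes their entropies. Lemma 14 limits how much the two side systems can know simultaneously.

A *flagged state* is a measurable family of density operators indexed by a classical random variable. Its entropies, photon numbers, and Fisher informations are averages over the flag. For a flagged state of a mode $A_1$ and a system $W$, let $\Phi_\eta$ act on $A_1$ and define

$$
G(W)=\int\big[H(B|W)-H(E|W)\big]\,d\mu(\eta).
$$

**Lemma 11 (Reduction).** *Let $L=\lfloor\sqrt T\rfloor$. For large $T$ there are flagged states $\rho_T$ on $A_1\cdots A_LWW'$, with $W$ and $W'$ of finite entropy for each flag value, such that:*

(a) *Every mode $A_i$ has mean photon number at most $P/T$.*

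(b) *For each fixed $k$, both $I(A_1;A_2\cdots A_k|W)$ and $I(A_1;A_2\cdots A_k|W')$ tend to zero. This remains true after any fixed passive unitary on $A_1\cdots A_k$.*

(c) *$Q_P/T\le\frac12[G(W)+G(W')]+o(1)$.*

*Proof.* Choose $m$ and an ensemble within $1$ of the supremum in (F3), and apply (F1) to each use. By a mode we now mean an input mode after the Haar unitary $V$. On average over $V$, all modes of one use have the same photon number.

*Step 1: independent transmissivities.* For each use draw independent samples $\eta_1',\dots,\eta_T'$ from $\mu$, and order the $\eta_i$ to have the same ranks. Both empirical measures converge to $\mu$, so $\frac1T\mathbb E\sum_i|\eta_i-\eta_i'|\to0$. Replace $\eta_i$ by $\eta_i'$ one mode at a time. By Lemma 2, each replacement changes the coherent information by at most $(\epsilon+C_\epsilon|\eta_i-\eta_i'|)(1+\bar n_i)$, for any $\epsilon>0$. The photon number $\bar n_i$ is independent of the transmissivities. The expected total change is therefore $m\,o(T)$, uniformly in $m$.

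*Step 2: telescoping.* In each use, reserve three groups of $L$ modes and draw $j$ uniformly from $\{0,\dots,L-1\}$, independently across uses. Let $S$ contain the first $j$ modes of the first group of every use. Define $S'$ in the same way from the second groups. Number the $m(T-3L)$ unreserved modes, and set

$$
W_i=B_{<i}E_{>i}S,\qquad W_i'=E_{<i}B_{>i}S'.
$$

Write $\mathbf B$ and $\mathbf E$ for the outputs of all unreserved modes. Then

$$
H(\mathbf BS)-H(\mathbf ES)=\sum_i\big[H(B_i|W_i)-H(E_i|W_i)\big],
$$

and the same identity holds with $S'$ and $W_i'$. The reserved modes and their outputs have expected entropy $O(mL)$. By subadditivity and the Araki–Lieb inequality, both left sides equal the coherent information up to an expected error $O(mL)$.

Choose $i$ uniformly. Let $A_1$ be mode $i$, take $A_2,\dots,A_L$ from the third group of the same use, and put $W=W_i$ and $W'=W_i'$. The flag records all random choices except the transmissivity of mode $i$. That transmissivity has law $\mu$ and is independent of the flag. This proves (a) and (c).

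*Step 3: pinning.* The law of $V$ is invariant under unitaries that mix mode $i$ with the reserved modes of its use. Let $H_j$ be the averaged value of $H(A_1|W)$ when $W$ contains exactly $j$ reserved modes of this use. By invariance, it does not matter which ones. Moreover $|H_j|\le g(P/T)$. Hence

$$
I(A_1;A_2\cdots A_k|W)=\frac1L\sum_{j=0}^{L-1}(H_j-H_{j+k-1})\le\frac{2k\,g(P/T)}L.
$$

The same invariance gives this bound in every basis of $A_1\cdots A_k$. The argument for $W'$ is identical. ∎

*The limit state.* Fix $\lambda_0>0$ and add noise $\lambda_0$ to every $A_i$. This noise acts mode by mode in every basis, so Lemma 11(b) survives by data processing. Below, $\lim$ is taken along a free ultrafilter on which $Q_P/T$ tends to its upper limit.

Let $\mathfrak C$ be the $C^*$-algebra of bounded sequences $(X_T)$, where $X_T$ is a measurable function of the flag with values in the operators on $WW'$. Let $\mathfrak W$ and $\mathfrak W'$ be its commuting subalgebras acting on $W$ and on $W'$. For each $k$, define

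$$
\varphi(Y\otimes X)=\lim\rho_T(Y\otimes X_T),\qquad Y\in B(\mathcal F^{\otimes k}),\ X\in\mathfrak C.
$$

By the photon-number bound, the weight outside a Fock cutoff is uniformly small. Thus $\varphi$ is normal in $Y$ and extends to a normal state on $B(\mathcal F^{\otimes k})\bar\otimes\mathfrak C^{**}$. These states are consistent in $k$. Each mode has noise $\lambda_0$ and mean photon number at most $n+\lambda_0$.

Because of the noise, the set of positive operators annihilated by $\varphi$ is invariant under displacements. The support of $\varphi$ on $B(\mathcal F^{\otimes k})\bar\otimes\mathfrak W^{**}$ is therefore of the form $1\otimes\Pi$. Put $\mathsf W=\Pi\mathfrak W^{**}\Pi$. Then $\varphi$ is faithful on $\mathsf M=B(\mathcal F^{\otimes k})\bar\otimes\mathsf W$. Primed objects are built from $W'$ in the same way, and $\mathsf W'$ commutes with $\mathsf M$.

We use two standard results for a faithful normal state. A von Neumann subalgebra admits a state-preserving conditional expectation exactly when it is invariant under the modular group, and its own modular group is then the restriction [28]. The fixed points of a state-preserving normal unital completely positive map form such a subalgebra [29].

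**Lemma 12 (Limiting scores).** *Let $k\ge2$. There are an abelian algebra $\mathcal Z\subset\mathsf W$ in the centralizer of $\varphi|_{\mathsf M}$ and subalgebras $\mathcal M_1,\dots,\mathcal M_k$ of $\mathsf M$ whose centers contain $\mathcal Z$. They admit $\varphi$-preserving conditional expectations $\mathcal E_{\mathcal Z}$ and $\mathcal E_i$, and:*

(a) *$\mathcal E_j=\mathcal E_{\mathcal Z}$ on $\mathcal M_i$ for $i\ne j$.*

(b) *For every $s$, the score $\xi_i$ of mode $i$ lies in $L_s^2(\mathcal M_i)$ and satisfies the hypothesis of Lemma 4. The resulting variable $v=v_s$ does not depend on $i$.*

*Proof.* Let $\sigma_\theta$ be the modular group of $\varphi$ on $\mathsf M$. For a nonzero $\mathbf x\in\mathbb C^k$, let $\mathcal A_{\mathbf x}$ be the algebra of the mode in direction $\mathbf x$.

*Step 1: the modular flow is local.* The recovery theorem [26] holds on separable Hilbert spaces. It provides a completely positive, trace-nonincreasing map $\mathcal R$ from $W$ to $WY$ with

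$$
\|\rho_{XYW}-\mathcal R(\rho_{XW})\|_1\le2\sqrt{I(X;Y|W)}.
$$

The map is given by an explicit formula in $\rho_{YW}$, so it is measurable in the flag. Apply it with $X$ the mode $\mathbf x$ and $Y$ the $k-1$ orthogonal modes. By Lemma 11(b), the average error tends to zero.

The adjoint maps define a completely positive contraction $\mathcal K\otimes\mathfrak W\to\mathfrak W$, where $\mathcal K$ denotes the compact operators on $Y$. Extend it to the biduals, tensor it with the identity on $\mathcal A_{\mathbf x}$, and compress by $\Pi$. The result is a normal completely positive contraction $\mathsf M\to\mathcal A_{\mathbf x}\bar\otimes\mathsf W$ that preserves $\varphi$. It is unital by faithfulness, so it fixes $\mathcal A_{\mathbf x}$. Its fixed-point algebra is invariant under the modular group. Hence

$$
\sigma_\theta(\mathcal A_{\mathbf x})\subset\mathcal A_{\mathbf x}\bar\otimes\mathsf W.
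$$

It follows that $\sigma_\theta(\mathcal A_{\mathbf x})$ and $\sigma_{\theta'}(\mathcal A_{\mathbf y})$ commute for all $\theta,\theta'$ whenever $\mathbf x\perp\mathbf y$.

Let $\mathbf u_i$ be the coordinate vectors, and let $\mathcal M_i^0$ be generated by all $\sigma_\theta(\mathcal A_{\mathbf u_i})$. Let $\mathcal Z$ be the center of the algebra generated by all the $\mathcal M_i^0$. It commutes with every mode, so $\mathcal Z\subset\mathsf W$. A modular group fixes the center of its algebra, so $\mathcal Z$ lies in the centralizer.

Let $\mathcal M_i$ be generated by $\mathcal M_i^0$ and $\mathcal Z$. These algebras commute with one another and are invariant under $\sigma_\theta$, so the expectations exist. For $x\in\mathcal M_i$ and $j\ne i$, the element $\mathcal E_j(x)$ commutes with $\mathcal M_j$. It also lies in $\mathcal M_j$, so it commutes with the other algebras. Thus it lies in $\mathcal Z$, which proves (a).

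*Step 2: the modular flow is linear.* Fix $\theta$ and consider the group commutator

$$
\Gamma(\mathbf x,\mathbf y)=\sigma_\theta(D(\mathbf x))\,D(\mathbf y)\,\sigma_\theta(D(\mathbf x))^*D(\mathbf y)^*.
$$

By Step 1 and the Weyl relations, $\Gamma$ is unchanged when we add to either argument a vector orthogonal to the other. For $i\ne j$ and $\alpha,\zeta\in\mathbb C$,

$$
\Gamma(\alpha\mathbf u_i,\zeta\mathbf u_i)=\Gamma(\alpha\mathbf u_i+\mathbf u_j,\zeta\mathbf u_i)=\Gamma(\alpha\mathbf u_i+\mathbf u_j,\bar\alpha\zeta\mathbf u_j)=\Gamma(\mathbf u_j,\bar\alpha\zeta\mathbf u_j).
$$

This element lies in $\mathcal M_i^0\cap\mathcal M_j^0\subset\mathcal Z$. It depends only on $\bar\alpha\zeta$, and not on $i$. Being central, it is multiplicative in $\zeta$, and it is strongly continuous. Stone's theorem gives a complex random variable $\gamma$ affiliated with $\mathcal Z$ such that

$$
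\Gamma(\alpha\mathbf u_i,\zeta\mathbf u_i)=\exp(\gamma\alpha\bar\zeta-\bar\gamma\bar\alpha\zeta).
$$

Consequently $D(\gamma\alpha\mathbf u_i)^*\sigma_\theta(D(\alpha\mathbf u_i))$ commutes with all displacements and belongs to $\mathsf W$. Multiply it by the projection $q_C=1_{\{|\gamma|\le C\}}$. The photon number is finite, so we may differentiate with respect to $\bar\alpha$ at zero in the norm $\|\cdot\|_s$. This yields

$$
q_C\big(\sigma_\theta(a_i)-\bar\gamma a_i\big)\in L_s^2(\mathsf W). \tag{21}
$$

*Step 3: the score.* Letting $C\to\infty$ in (21) places $\sigma_\theta(a_i)$ in the closure of $\mathcal Za_i+L_s^2(\mathsf W)$. By (14), $\xi_i$ is a bounded function of $\Delta$ applied to $a_i\Omega$. It is therefore a limit of linear combinations of the vectors $\sigma_\theta(a_i)\Omega=\Delta^{\mathrm i\theta}a_i\Omega$, and the coefficients can be chosen the same for all $i$.

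So $\xi_i$ lies in $L_s^2(\mathcal M_i)$ and in the closure of $\mathcal Za_i+L_s^2(\mathsf W)$. In particular, it is also the score of the marginal on $\mathcal A_{\mathbf u_i}\bar\otimes\mathsf W$, to which Lemma 4 applies. For $z\in\mathcal Z$, Eq. (21) gives $\langle\xi_i,zq_C\sigma_\theta(a_i)\rangle_s=\varphi(zq_C\bar\gamma)$, which is independent of $i$. Passing to the limits shows that $\langle\xi_i,z\xi_i\rangle_s=\varphi(z/v)$ is independent of $i$. ∎

Let $\pi_s$ be the law of $v_s/s$, and let $\pi_s'$ be its counterpart for $W'$.

**Lemma 13 (Limiting entropies).** *The law $\pi_s$ does not depend on $k$, and $\lim G(W)=\int_0^1ds\int F_s\,d\pi_s$.*

*Proof.* Fix $0<\eta<1$ and add noise $\lambda\ge0$ to $B$ or $E_1$. That mode then has noise at least $\lambda+\lambda_1$, where $\lambda_1=\lambda_0\min\{\eta,1-\eta\}$. We first show that its Fisher information converges to that of the limit state.

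Consider test operators that are finite matrices, in the Fock basis of the output modes, with entries in $\mathfrak W$. For each of them the objective in (13) converges. They are dense in the limiting space $L_s^2$, so $\lim J_s$ is at least the limit state's value. Compression by $\Pi$ preserves $\ell$ and contracts the norm, so that value is the same for $\mathfrak W^{**}$ and for $\mathsf W$.

For the reverse inequality, Lemma 3(b) supplies uniformly bounded $y_T$ whose objective is at least $J_s-\epsilon^2$. Let $\Theta$ be a Fock cutoff whose complement has probability at most $\delta$ for every $T$. Replacing $y_T$ by $\Theta y_T\Theta$ changes $\ell$ by $O(\sqrt\delta)$, by (15). It increases the squared norm by at most $O(\sqrt\delta)$, since $\Theta y_T^*\Theta y_T\Theta\le\Theta y_T^*y_T\Theta$, and likewise for the adjoint. The compressed sequence is a test operator of the above kind. Letting $\delta\to0$ and then $\epsilon\to0$ proves convergence.

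The limits are given by (17). They depend only on the one-mode marginal, and as functions of $\lambda$ they determine the law of $v_s$. So $\pi_s$ does not depend on $k$.

For a finite-energy mode $X$ and finite-entropy side information, adding noise $\lambda$ gives $H(X|\cdot)-\ln\lambda\to1$ as $\lambda\to\infty$ [23]. Combining this with Lemma 3(c) and $H(E|W)=g(n_e)+H(E_1|Wc')$, we obtain, for every $T$,

$$
H(B|W)-H(E|W)=\int_0^\infty d\lambda\int_0^1ds\,\big[J_s(E_1|Wc')-J_s(B|W)\big]-g(n_e).
$$

By Lemma 3(a), both Fisher informations lie between $1/(\lambda+C)$ and $1/(\lambda+\lambda_1)$. They are also monotone in $\lambda$ and locally equicontinuous in $s$. Finite Riemann sums therefore approximate the integral uniformly in $T$, and the ultrafilter limit passes inside.

Insert (17), integrate over $\lambda$, and use $g(n_e)=\int_0^1\ln\chi_{1-s}\,ds$. The result is

$$
\lim\big[H(B|W)-H(E|W)\big]=\int_0^1ds\int f_s(w,\eta)\,d\pi_s(w).
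$$

These integrals converge absolutely and uniformly in $\eta$, because $\varphi(v_s)\le n+\lambda_0+1$ and $\varphi(1/v_s)\le1/\lambda_0$. By Lemma 2, the entropy differences are equicontinuous in $\eta$. Hence the identity extends to $\eta\in\{0,1\}$ and can be integrated against $\mu$. ∎

**Lemma 14 (Uncertainty relation).** *For every $s$, there are jointly distributed $w\sim\pi_s$ and $w'\sim\pi'_{1-s}$ with $ww'\ge1$ almost surely.*

*Proof.* Fix $b,b'>0$ with $bb'<s(1-s)$. For a given $k$, let $q=1_{\{v_s\le b\}}$ and $q'=1_{\{v'_{1-s}\le b'\}}$. These projections commute. We show that $\varphi(q)+\varphi(q')\le1$.

Define $\omega(x)=\varphi(qq'xqq')$ and $\varepsilon_k=\omega(1)$. On $\mathsf M$ we have $\omega\le\varphi$, since $q'$ commutes with $\mathsf M$ and $q$ lies in the centralizer. The same holds on $\mathsf M'$. The seminorm $\|\cdot\|_{s,\omega}$ built from $\omega$ is thus dominated by $\|\cdot\|_s$.

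For $X\in\mathsf W$ and $X'\in\mathsf W'$ we have $[a_i-X,(a_i-X')^*]=1$. Take the expectation in $\omega$ and apply Cauchy–Schwarz, first to each of the two products and then to their sum. This gives

$$
\sqrt{s(1-s)}\,\varepsilon_k\le\|a_i-X\|_{s,\omega}\,\|a_i-X'\|_{1-s,\omega}.
$$

Let $e_i$ and $e_i'$ be the vectors of Lemma 4 for $(\mathsf W,s)$ and $(\mathsf W',1-s)$. By density,

$$
\sqrt{s(1-s)}\,\varepsilon_k\le\|e_i\|_{s,\omega}\,\|e_i'\|_{1-s,\omega}. \tag{22}
$$

We now bound the right side on average over $i$. Since $e_i\in L_s^2(\mathcal M_i)$ and $q$ is central in $\mathcal M_i$, we have $\|e_i\|_{s,\omega}=\|qe_i\|_{s,\omega}$. Also $qe_i=qv_s\xi_i$. Take the approximant of $\xi_i$ from Lemma 3(b), apply $\mathcal E_i$, and multiply by $qv_s$. This produces $y_i\in\mathcal M_i$ with $\|y_i-qe_i\|_s\le\epsilon$ and $\|y_i\|\le C$, where $C$ depends on $\epsilon$ but not on $i$ or $k$.

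Put $Y_i=(1-s)y_i^*y_i+sy_iy_i^*$. By Lemma 12(a), the vectors $(Y_i-\mathcal E_{\mathcal Z}Y_i)\Omega$ are orthogonal. Since $\omega\le\varphi$,

$$
\Big|\frac1k\sum_i\omega(Y_i-\mathcal E_{\mathcal Z}Y_i)\Big|\le\frac{C^2}{\sqrt k}.
$$

On $\mathcal Z$, the functional $\omega$ has a density $z$ with $0\le z\le q$. Hence

$$
\omega(\mathcal E_{\mathcal Z}Y_i)^{1/2}=\|z^{1/2}y_i\|_s\le\varphi(zv_s)^{1/2}+\epsilon\le\sqrt{b\varepsilon_k}+\epsilon.
$$

Together these estimates give

$$
\Big(\frac1k\sum_i\|e_i\|_{s,\omega}^2\Big)^{1/2}\le\sqrt{b\varepsilon_k}+2\epsilon+Ck^{-1/4}.
$$

The primed version holds as well. Average (22) over $i$, apply Cauchy–Schwarz, and let $k\to\infty$ and then $\epsilon\to0$. Since $bb'<s(1-s)$, we find $\varepsilon_k\to0$.

Now $\varphi(q)+\varphi(q')-1\le\varepsilon_k$, and the left side does not depend on $k$ by Lemma 13. Thus $\Pr[w\le u]\le\Pr[1/w'<u']$ whenever $0<u<u'$. Letting $u'\downarrow u$ shows that $w$ stochastically dominates $1/w'$. Their quantile coupling has $ww'\ge1$. ∎

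*Proof of the upper bound in Theorem 6.* Define the nondecreasing function $F_s^+(w)=\int_1^{\max\{w,1\}}[F_s'(u)]_+\,du$. If $ww'\ge1$, the antisymmetry in (12) gives

$$
F_s(w)+F_{1-s}(w')=\int_{1/w'}^wF_s'(u)\,du\le F_s^+(w)+F_{1-s}^+(w').
$$

Average this over the coupling of Lemma 14 and integrate over $s$. By Lemma 4, applied with $k=2$, we have $v_s/s\le1+\bar N/s$. The variable $\bar N$ does not depend on $s$ and has mean at most $n+\lambda_0$. The same holds for $W'$. Lemma 13 and Jensen's inequality now give

$$
\lim\big[G(W)+G(W')\big]\le\varphi\big(I_\mu^+(\bar N)\big)+\varphi\big(I_\mu^+(\bar N')\big)\le2\,\widehat{I_\mu^+}(n+\lambda_0).
$$

By Lemma 2, the effect of the noise $\lambda_0$ on $G$ vanishes as $\lambda_0\to0$, uniformly in $T$. The concave function $\widehat{I_\mu^+}$ is continuous at $n>0$. Lemma 11(c) completes the proof. ∎

## Appendix E. Exactness at finite $N$

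*Proof of Theorem 7.* The hypothesis implies $R\ge N/2$, so the case $n_e=0$ is [1, Theorem 7(ii)]. Let $n_e>0$, $j=N-R$, and $n=P/T$.

*Step 1: a degrading map.* The matrix $1-K_U^\dagger K_U$ has rank at most $j$. In (F1) we may therefore take $\eta_i=1$ for all $i>j$. Since $T\ge2j$, the receiver holds the modes $j+1,\dots,2j$ without any noise. Let $\mathcal D$ apply $\Phi_{\eta_i}^c$ to mode $j+i$, for $1\le i\le j$, and discard the other modes.

The output of $\mathcal D$ is the environment state of the realization in which the first two groups of $j$ rows of $V$ are exchanged. This exchange preserves the Haar measure. Applying $\mathcal D$ to every use, we get

$$
\mathbb E\,I_c(\rho)=\mathbb E\big[H(\omega)-H(\mathcal D\omega)\big]
$$

for every $m$-use input $\rho$ with output $\omega$.

*Step 2: an affine bound.* Let $\sigma$ be the output for the input $\tau(n)^{\otimes mT}$. Monotonicity of relative entropy gives

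$$
H(\omega)-H(\mathcal D\omega)\le-\mathrm{Tr}[\omega\ln\sigma]+\mathrm{Tr}[\mathcal D\omega\,\ln\mathcal D\sigma],
$$

with equality for the thermal input. Both reference states are products. The right side is therefore a signed sum of terms $-\mathrm{Tr}[\mathcal N(\rho_i)\ln\mathcal N(\tau(n))]$, where $\rho_i$ is a one-mode marginal and $\mathcal N$ is an attenuator or its complement.

The Gaussian state $\mathcal N(\tau(n))$ is faithful, except when $\mathcal N=\Phi_1^c$, whose term vanishes. Its logarithm is quadratic. By phase covariance, each term equals $\alpha\bar n_i+\alpha'$, where $\bar n_i$ is the photon number of $\rho_i$ and the coefficients do not depend on $V$. The term is nonnegative for every input, so $\alpha,\alpha'\ge0$. Moreover $\alpha n+\alpha'=H(\mathcal N(\tau(n)))$, so the coefficients are uniformly bounded.

Averaging over $V$ equalizes the $\bar n_i$ within each use. Hence there is a constant $y$, independent of $m$ and $\rho$, such that

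$$
\mathbb E\,I_c(\rho)\le m\bar I_N(P,n_e)+y\big(\langle\hat N\rangle_\rho-mP\big), \tag{23}
$$

where $\langle\hat N\rangle_\rho$ is the total mean photon number.

*Step 3: the slope.* We have $I_{n',n_e}(\eta)\ge-g(n')$ and $I_{n',n_e}(1)=g(n')$. Therefore $\bar I_N(P',n_e)\ge(T-2j)\,g(P'/T)\ge0$ for every $P'$. Applying (23) to thermal inputs with $P'\to\infty$ shows that $y\ge0$. Now (F3) and (23) give $Q_P\le\bar I_N(P,n_e)$, and (F2) gives equality. ∎
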